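# A solution of Bayart's problem on factorial power series rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that if $R$ is any commutative ring such that $R[[t]]$ is a unique factorization domain, then $R[[x,y]]$ and $R[u][[t]]$ are unique factorization domains. This answers Bayart's question of 1973 with no finiteness or characteristic hypothesis. More generally, for any Krull domain $R$, an integer that kills the cokernel of $\operatorname{Cl}(R)\to\operatorname{Cl}(R[[t]])$ also kills the corresponding cokernel for $R[u_1,\dots,u_r][[x_1,\dots,x_n]]$.

## 1. Introduction

Samuel [S] and Buchsbaum [Bu] proved that a power series ring over a regular Noetherian UFD is again a regular UFD. Samuel also showed that $R[[t]]$ need not be a UFD when $R$ is. Bayart [Ba] asked whether the only obstruction occurs at the first variable: *if $R[[x]]$ is a UFD, must $R[[x,y]]$ be one?*

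The best previous results are the following.

* Tran, Nguyen, Nguyen, Vo and Nguyen [T] answered the question affirmatively for Noetherian $R$.
* Paran [P, Theorem 1.1] proved, for arbitrary $R$ with $R[[t]]$ a UFD, that an irreducible element of $R[[x,y]]$ is prime if its constant term is associated to $p^j$, with $p$ prime and $1\le j\le3$. The same holds for $j=4$ if $\mathbb Q\subseteq R$. He records the general problem as open, and reduces it to the question whether $R[u][[t]]$ is a UFD whenever $R[[t]]$ is [P, Theorem 1.2].
* Jones and Paran [JP] solved Landweber's problem: $R[U][[t]]$ is a UFD for any set $U$ of variables when $R$ is a regular Noetherian UFD.

We answer both Bayart's question and the question about polynomial extensions in full.

**Theorem A.** *Let $R$ be a commutative ring such that $R[[t]]$ is a UFD. Then every ring obtained from $R$ by adjoining finitely many polynomial and power series variables, in any order, is a UFD. In particular, $R[[x,y]]$ and $R[u][[t]]$ are UFDs.*

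Corollary 5.2 extends this to arbitrary sets of variables. Theorem A follows from a statement about divisor class groups.

**Theorem B.** *Let $R$ be a Krull domain, and suppose that $m\ge1$ kills the cokernel of $\operatorname{Cl}(R)\to\operatorname{Cl}(R[[t]])$. Then, for all $r,n\geq 0$, the integer $m$ kills the cokernel of*
$$\operatorname{Cl}(R)\longrightarrow\operatorname{Cl}\big(R[u_1,\dots,u_r][[x_1,\dots,x_n]]\big).$$

These maps are injective. The hypothesis with $m=1$ is the property of having a *discrete divisor class group*, studied for Noetherian rings by Danilov [D] and Lipman [L]. Theorem B shows that, for all Krull domains, this property passes from $R$ to $R[u]$ and $R[[x]]$.

The main new ingredient concerns one variable.

**Theorem C.** *Let $R$ be a Krull domain, $\mathfrak p$ a height-one prime, and $\mathfrak m=\mathfrak p+tR[[t]]$. Suppose that $\operatorname{Cl}(R[[t]]_{\mathfrak m})$ has finite exponent. Then:*

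1. *every height-one prime of $R_{\mathfrak p}[[t]]$ contracts to a prime of height at most one in $R[[t]]$;*
2. *$R[[t]]_{\mathfrak m}$ is Noetherian, and is a regular local ring of dimension two.*

**Method.** We compare greatest common divisors over the rings $R_{\mathfrak p}$ and try to glue them. For Noetherian $R$, the map $R[[t]]\to R_{\mathfrak p}[[t]]$ is flat, so coprime elements remain coprime. In general flatness is not available, and Theorem C(1) replaces it. To prove that statement, we turn a counterexample into finite correspondences of large degree $\ell$ between $R[[x]]$ and $R[[t]]$. A norm then has a constant term whose valuation is linear in $\ell$ and also at least a fixed multiple of $\ell^2$.

To pass to several variables we use the sections $y=x^M$ from [T, Lemma 3.1]. Our Lemmas 4.3 and 4.4 adapt Paran's coprimality and lexicographic descent arguments [P, Lemmas 2.3 and 2.4]. We need versions that treat all height-one primes simultaneously and allow zero constant terms.

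## 2. Preliminaries

We use the following standard facts about a Krull domain $D$; see [Bo, Chapter VII] or [F]. We write $v_P$ for the valuation of a height-one prime $P$.

* The rings $D[u]$ and $D[[t]]$ are Krull. So are the localizations of $D$ and its intersections with subfields of $\operatorname{Frac}D$.
* Every nonzero prime contains a height-one prime, and $D$ is a UFD if and only if $\operatorname{Cl}(D)=0$.
* The map $\operatorname{Cl}(D)\to\operatorname{Cl}(D[u])$ is bijective, and $\operatorname{Cl}(D)$ surjects onto the class group of any localization.
* *Approximation.* One can prescribe $v_P(z)$ at finitely many $P$ while requiring $v_Q(z)\ge0$ at all other $Q$. In particular, every effective divisor has the form $\min(\operatorname{div}f,\operatorname{div}g)$ with $f,g\in D\setminus\{0\}$.

If $R$ is a field, Theorem B follows from the Samuel–Buchsbaum theorem. Until the proof of Theorem A, let $R$ be a Krull domain that is not a field. Let $K$ be its fraction field and $X$ its set of height-one primes.

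Let $B=R[u_1,\dots,u_r][[x_1,\dots,x_n]]$. For $\mathfrak p\in X$, let $\mathfrak p_B$ be the prime ideal of elements with all coefficients in $\mathfrak p$.

**Lemma 2.1.** *The height-one primes of $B$ that meet $R\setminus\{0\}$ are exactly the $\mathfrak p_B$. Each $\mathfrak p_B$ becomes principal after inverting an element of $R\setminus\mathfrak p$. The assignment $\mathfrak p\mapsto\mathfrak p_B$ induces an injection $\operatorname{Cl}(R)\to\operatorname{Cl}(B)$.*

*Proof.* Choose $\varpi\in R$ with $v_{\mathfrak p}(\varpi)=1$. Choose $s\in R\setminus\mathfrak p$ with $v_{\mathfrak p'}(s)\ge v_{\mathfrak p'}(\varpi)$ for all $\mathfrak p'\ne\mathfrak p$. If the least $\mathfrak p$-valuation of a coefficient of $f\in B$ is $j$, then $(s/\varpi)^jf\in B\setminus\mathfrak p_B$. Hence $\mathfrak p_BB[1/s]=\varpi B[1/s]$, and $B_{\mathfrak p_B}$ is a DVR in which $f$ has valuation $j$.

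For $0\ne b\in R$ we have $\prod\mathfrak p_B^{v_{\mathfrak p}(b)}\subseteq bB$. This proves the first assertion and gives $\operatorname{div}_Bb=\sum v_{\mathfrak p}(b)\mathfrak p_B$. Thus the map on class groups is defined.

Suppose $\operatorname{div}_Bh=\sum n_{\mathfrak p}\mathfrak p_B$. Multiplying by an element of $R$, we may assume $h\in B$. Then $hh'\in R\setminus\{0\}$ for some $h'\in B$. We have $v_{\mathfrak p}(h(0))\ge v_{\mathfrak p_B}(h)$, and likewise for $h'$. The sum of these inequalities is an equality, so $\operatorname{div}_Rh(0)=\sum n_{\mathfrak p}\mathfrak p$. This proves injectivity. ∎

We also need a form of Hensel's lemma.

**Lemma 2.2.** *Let $O$ be a domain that is $x$-adically complete and separated, where $x\in O$. Let $\Lambda$ be a ring with $O\subseteq\Lambda\subseteq\operatorname{Frac}O$ and $g\Lambda\subseteq O$ for some nonzero $g\in O$. Then for every $G\in\Lambda[Z]$ there is $z\in g^{-1}O$ with $z=xG(z)$.*

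*Proof.* Put $z_0=0$ and $z_{j+1}=xG(z_j)$. Inductively, $z_{j+1}-z_j\in x^{j+1}\Lambda$. Hence $gz_j$ converges in $O$; write its limit as $gz$. For $d\ge\max(1,\deg G)$, the polynomial
$$H(T)=g^{d+1}\big(T/g-xG(T/g)\big)$$
has coefficients in $O$. Since $H(gz_j)=g^{d+1}(z_j-z_{j+1})$ tends to zero, $H(gz)=0$. ∎

## 3. One variable

### Proof of Theorem C(1)

We use two copies of the power series ring, $A=R[[x]]$ and $A'=R[[t]]$. Put $V=R_{\mathfrak p}$, with uniformizer $\varpi\in R$. Let $m\ge1$ kill $\operatorname{Cl}(A'_{\mathfrak m})$.

Let $\pi$ be a prime element of the two-dimensional regular local ring $V[[x]]$, and put $\mathfrak q=\pi V[[x]]\cap A$. Suppose for contradiction that $\operatorname{ht}\mathfrak q\ge2$.

The primes $xA$ and $\mathfrak p_A$ have height one, so $\pi$ is associated to neither $x$ nor $\varpi$. By Weierstrass preparation over the completion $\widehat V$, the series $\pi$ has a nonzero root $\xi$ of positive valuation in a finite extension $L$ of $\operatorname{Frac}\widehat V$. Let $W$ be the valuation ring of $L$ and $v$ its normalized valuation. Put
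$$a=v(\xi)\ge1.$$
The kernel of evaluation $V[[x]]\to W$ at $\xi$ is a prime containing $\pi$ but not $x$. It is therefore $\pi V[[x]]$. In particular,
$$\mathfrak q=\{h\in A:h(\xi)=0\}.$$

**Step 1. A function with a pole along a prime inside $\mathfrak q$, but no pole at $\xi$.**

Choose a height-one prime $P\subsetneq\mathfrak q$. Note that $x\notin P$. By approximation, there is $w\in\operatorname{Frac}A$ with $v_P(w)=-1$ and $v_Q(w)\ge0$ for every other height-one prime $Q$. Multiplying $w$ by a large power of an element of $\mathfrak q\setminus P$, we may also assume that $w\in V[[x]]_{(\pi)}$. Thus there is $e\in V[[x]]$ with
$$ew\in V[[x]],\qquad \delta:=v(e(\xi))<\infty.$$

Choose $f\in A$ with $v_P(f)=1$. Dividing by a power of $x$, we may assume $f(0)\ne0$. Then $g:=fw$ lies in $A\setminus P$, and $w=g/f\in K[[x]]$.

We have $P=\{h\in A:hw\in A\}$. If $h\in P+x^jA$ for every $j$, then $hw\in A+x^jK[[x]]$ for every $j$, so $hw\in A$. Hence $P$ is $x$-adically closed, and the domain
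$$O=A/P$$
is $x$-adically complete and separated. Fix $\rho\ge1$ with $g\notin P+x^\rho A$.

**Step 2. Polynomials with controlled value at $\xi$.**

We claim that for every integer $\mu$ with $\mu a>\delta$, there is $\beta\in R[x]$ such that
$$v(\beta(\xi))=\delta,\qquad g\beta^j\in P+x^{\mu j}A\quad\text{for all }j\ge0. \tag{1}$$

Let $e_\mu\in V[x]$ be the truncation of $e$ modulo $x^\mu$. By approximation, choose $s\in R\setminus\mathfrak p$ such that all coefficients of $\beta:=se_\mu$ lie in $f(0)^\mu R_{\mathfrak p'}$ for every $\mathfrak p'\in X\setminus\{\mathfrak p\}$. This imposes only finitely many nontrivial conditions. Then $\beta\in R[x]$. Since $e(\xi)-e_\mu(\xi)\in\xi^\mu W$, we have $v(\beta(\xi))=\delta$.

Because $f(0)^\mu\in(f,x^\mu)A$, we have
$$\beta^j\in(e,x^{\mu j})V[[x]],\qquad \beta^j\in(f,x^{\mu j})R_{\mathfrak p'}[[x]]\quad(\mathfrak p'\ne\mathfrak p).$$
Recall that $ew\in V[[x]]$, $fw\in A$ and $w\in K[[x]]$. It follows that the coefficients of $\beta^jw$ in degrees below $\mu j$ lie in every height-one localization of $R$, and hence in $R$. Write $\beta^jw=b+x^{\mu j}w'$ with $b\in R[x]$ and $w'\in K[[x]]$. Multiplying by $f$ gives
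$$g\beta^j-fb\in A\cap x^{\mu j}K[[x]]=x^{\mu j}A.$$
This proves (1).

**Step 3. A finite correspondence.**

Make the following choices, in order:

* a prime number $\ell>\max\{a,\ m\,v(f(0))\}$;
* $N\in\{\ell+1,\ell+2\}$ with $\ell\nmid Na+\delta$, which is possible because $\ell\nmid a$;
* $k\ge1$ with $\ell ka>Na+\delta$;
* $M=\ell(k+\ell)+\rho$;
* $\beta\in R[x]$ satisfying (1) with $\mu=2M$.

Define
$$\Phi(x,t)=\prod_{i=1}^{\ell}\big(t-x-x^{k+i}\big)-x^N\beta(x),\qquad S=R[[x,t]]/(\Phi).$$
The polynomial $\Phi$ is monic of degree $\ell$ in $t$. Since $N>\ell$,
$$\Phi(0,t)=t^\ell,\qquad \Phi(x,0)\in x^\ell A^\times. \tag{2}$$

By (2), Weierstrass division by $\Phi$ applies in either variable. It is valid over any coefficient ring: one solves uniquely for the quotient and remainder, one power of the other variable at a time. Consequently $S=A[t]/(\Phi)$ is free of rank $\ell$ over $A$, and $S$ is also free over $A'$ with basis $1,x,\dots,x^{\ell-1}$.

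A finite free extension satisfies going-up, going-down and incomparability. Thus contraction from $S$ to either $A$ or $A'$ preserves heights.

**Step 4. The polynomial $\Phi$ has $\ell$ distinct roots in $\operatorname{Frac}O$.**

We use the same letters for elements of $A$ and their images in $O$. Put $c=\beta/x^{2M}\in\operatorname{Frac}O$ and $\Lambda=O[c]$. By (1), $g\Lambda\subseteq O$.

Fix $i$ and substitute $t=x+x^{k+i}+x^MZ$. Then $\Phi$ becomes
$$x^MZ\prod_{j\ne i}\big(x^{k+i}-x^{k+j}+x^MZ\big)-x^{N+2M}c.$$
Each $x^{k+i}-x^{k+j}$ is a unit of $O$ times $x^{k+\min(i,j)}$. The sum $d_i$ of these exponents is less than $M$. The displayed polynomial therefore equals
$$\varepsilon x^{M+d_i}\Big(Z\prod_{j\ne i}(1+xb_jZ)-\varepsilon^{-1}x^{N+M-d_i}c\Big)$$
for some $\varepsilon\in O^\times$ and $b_j\in O$. The expression in large parentheses has the form $Z-xG(Z)$ with $G\in\Lambda[Z]$. By Lemma 2.2, $\Phi$ has a root
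$$\tau_i=x+x^{k+i}+x^Mz_i,\qquad gz_i\in O.$$

If $\tau_i=\tau_j$ with $i<j$, then $gx^{k+i}(1-x^{j-i})\in x^MO$. This gives $g\in x^\rho O$, a contradiction. Hence the roots are distinct, and
$$S\otimes_A\operatorname{Frac}O\cong(\operatorname{Frac}O)^\ell.$$
So $S$ has $\ell$ distinct primes $Q_1,\dots,Q_\ell$ over $P$. Their contractions $P_i=Q_i\cap A'$ have height one. We do not need the $P_i$ to be distinct.

**Step 5. The polynomial $\Phi(\xi,t)$ is irreducible over $L$.**

Extend $v$ to an algebraic closure of $L$, and let $\xi+y$ be a root. Then
$$v\Big(\prod_{i=1}^\ell(y-\xi^{k+i})\Big)=Na+\delta<\ell ka.$$
This forces $v(y)<ka$, and hence $\ell\,v(y)=Na+\delta$. The prime $\ell$ does not divide $Na+\delta$, so it divides the ramification index of $L(y)/L$. This proves irreducibility.

Since $\operatorname{Frac}(A/\mathfrak q)$ embeds in $L$, the ring $S$ has exactly one prime $\mathfrak Q$ over $\mathfrak q$. By (2), $\Phi(\xi,t)$ is a distinguished polynomial. Hence
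$$W[[t]]/(\Phi(\xi,t))=W[t]/(\Phi(\xi,t))$$
is a domain containing $W$. The kernel of the map from $S$ to this domain given by $x\mapsto\xi$ lies over $\mathfrak q$, so it is $\mathfrak Q$.

By going-up, every $Q_i$ is contained in $\mathfrak Q$. Thus every element of $P_i$ is divisible by $\Phi(\xi,t)$ in $W[[t]]$. By (2), $v(\Phi(\xi,0))=\ell a$, so
$$v(h(0))\ge\ell a\qquad\text{for all }h\in P_i\text{ and all }i. \tag{3}$$
In particular, $P_i\subseteq\mathfrak m$.

**Step 6. The norm of $f$.**

Let $F\in A'$ be the determinant of multiplication by $f(x)$ on the free $A'$-module $S$. By (2), $S/tS=R[[x]]/(x^\ell)$. Therefore
$$F(0)=f(0)^\ell\ne0. \tag{4}$$

For a height-one prime $P'$ of $A'$, the number $v_{P'}(F)$ is the length of $(S/fS)\otimes_{A'}A'_{P'}$ over the DVR $A'_{P'}$. This length is at least the number of primes of $S$ that lie over $P'$ and contain $f$. Since the $Q_i$ are distinct and contain $f$,
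$$\operatorname{div}F\ge P_1+\dots+P_\ell.$$

By hypothesis, we can choose $h_i\in P_i$ whose divisor on $A'_{\mathfrak m}$ is $mP_i$. Then
$$F^m/(h_1\cdots h_\ell)\in A'_{\mathfrak m}\subseteq V[[t]].$$
Taking constant terms and using (3) and (4), we obtain
$$m\ell\,v(f(0))\ \ge\ \sum_{i=1}^\ell v(h_i(0))\ \ge\ \ell^2a\ \ge\ \ell^2.$$
This contradicts the choice of $\ell$. ∎

### Proof of Theorem C(2)

This part is not needed for Theorems A and B.

Put $D=R[[t]]_{\mathfrak m}$. Since $D/t^jD=V[t]/(t^j)$, the maximal ideal of $D$ is $\mathfrak n=(\varpi,t)$, and $D/\mathfrak n^j=V[[t]]/\mathfrak n^jV[[t]]$.

Let $\mathfrak q$ be a prime of $D$. If $\mathfrak qV[[t]]$ contains some $\mathfrak n^j$, then $\mathfrak n^j\subseteq\mathfrak q+\mathfrak n^{j+1}$. Nakayama's lemma in $D/\mathfrak q$ then gives $\mathfrak q=\mathfrak n$. Otherwise $\mathfrak q$ lies in a height-one prime of $V[[t]]$, and part (1) gives $\operatorname{ht}\mathfrak q\le1$. In view of the chain $0\subsetneq tD\subsetneq\mathfrak n$, we get $\dim D=2$.

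Let $P\ne tD$ have height one. By approximation, $P\,(D:P)$ lies in no height-one prime, so it contains some $t^j$. Write $t^j=\sum a_ib_i$ with $a_i\in P$ and $b_i\in(D:P)$. Then $t^jP\subseteq\sum a_iD$.

Choose $h\in P$ generating the image of $P$ in $D/tD=V$. Since $t\notin P$, we have $P=hD+tP$, and hence $P=hD+t^jP$. Thus $h$ and the $a_i$ generate $P$.

All primes of $D$ are therefore finitely generated, and $D$ is Noetherian by Cohen's theorem. It is regular because $\mathfrak n$ has two generators. ∎

## 4. Several power series variables

### The obstruction to gluing greatest common divisors

For $T\in\{R,R_{\mathfrak p},K\}$ we consider two constructions:
$$B_T=T[[x_1,\dots,x_n]]\qquad\text{or}\qquad B_T=T[u][[t]].$$
In the second case we regard $B_T$ as a subring of $T[[x_1,x_2]]$, with $(x_1,x_2)=(u,t)$. Write $B=B_R$, and abbreviate the subscript $R_{\mathfrak p}$ to $\mathfrak p$. Then $B=\bigcap_{\mathfrak p\in X}B_{\mathfrak p}$.

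Order monomials lexicographically, comparing the exponent of $x_n$ first and that of $x_1$ last. This is a well-order compatible with multiplication. For $f\ne0$, let $\operatorname{lc}(f)$ be the coefficient of its *least* monomial. The function $\operatorname{lc}$ is multiplicative.

Let $U_T$ be $1+(x_1,\dots,x_n)B_T$ in the first case and $1+tB_T$ in the second. Then $B_T^\times=T^\times\times U_T$. Define
$$\mathcal G=\Big(\prod_{\mathfrak p\in X}U_K\Big)\Big/\Big(U_K\cdot\prod_{\mathfrak p\in X}U_{\mathfrak p}\Big),$$
where $U_K$ is embedded diagonally. We write this group additively, and denote it by $\mathcal G_n$ in the first case. A family $(\theta_{\mathfrak p})$ has class zero exactly when some $\lambda\in U_K$ satisfies $\lambda\theta_{\mathfrak p}\in B_{\mathfrak p}$ for all $\mathfrak p$. The group is an elementary variant of the formal Picard groups in Danilov's approach to class groups.

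The rings $B_{\mathfrak p}$ and $B_K$ are Noetherian UFDs by the Samuel–Buchsbaum theorem. The map $B_{\mathfrak p}\to B_K$ is flat, being a localization followed by an adic completion. A flat extension of UFDs preserves intersections of two principal ideals, so it preserves greatest common divisors.

Given nonzero $f,g\in B$, choose a gcd $d_{\mathfrak p}$ in each $B_{\mathfrak p}$ and a gcd $d_K$ in $B_K$. Then
$$d_{\mathfrak p}=c_{\mathfrak p}\,\varepsilon_{\mathfrak p}\,d_K,\qquad c_{\mathfrak p}\in K^\times,\quad\varepsilon_{\mathfrak p}\in U_K. \tag{5}$$
The class of $(\varepsilon_{\mathfrak p})$ is independent of the choices. We denote it by $[f,g]\in\mathcal G$.

**Lemma 4.1.** *If $m[f,g]=0$ for all nonzero $f,g\in B$, then $m$ kills the cokernel of $\operatorname{Cl}(R)\to\operatorname{Cl}(B)$.*

*Proof.* Write a given effective divisor as $E=\min(\operatorname{div}f,\operatorname{div}g)$. Normalize $\operatorname{lc}(d_K)=1$. Then $c_{\mathfrak p}=\operatorname{lc}(d_{\mathfrak p})$ belongs to $R_{\mathfrak p}$ and divides $\operatorname{lc}(f)$ there.

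Choose $\varepsilon\in U_K$ with $\varepsilon_{\mathfrak p}^m\in\varepsilon U_{\mathfrak p}$ for all $\mathfrak p$. Put $h=\varepsilon d_K^m$ and $b=\operatorname{lc}(f)^m\in R$. Then
$$bhB_{\mathfrak p}\subseteq d_{\mathfrak p}^mB_{\mathfrak p}\subseteq hB_{\mathfrak p}\qquad\text{for all }\mathfrak p.$$
Thus $bh$, $f^m/h$ and $g^m/h$ lie in $B$. In particular, $h\in\operatorname{Frac}B$ and $\operatorname{div}h\le mE$.

Suppose $z\in\operatorname{Frac}B$ satisfies $\operatorname{div}z\ge-mE$. Then $zf^m,zg^m\in B$. Hence $zd_{\mathfrak p}^m\in B_{\mathfrak p}$ for all $\mathfrak p$, and so $zbh\in B$. By approximation, $z$ can be chosen so that $\operatorname{div}z$ agrees with $-mE$ at any given prime. Therefore
$$\operatorname{div}h\le mE\le\operatorname{div}h+\operatorname{div}b.$$
By Lemma 2.1, $mE-\operatorname{div}h$ is a combination of the primes $\mathfrak p_B$. ∎

From now until the end of the proof of Theorem B, **assume that $m$ kills the cokernel of $\operatorname{Cl}(R)\to\operatorname{Cl}(R[[t]])$.**

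**Lemma 4.2.** *For all nonzero $f,g\in A=R[[t]]$, we have $m[f,g]=0$ in $\mathcal G_1$.*

*Proof.* Let $\mathfrak p\in X$ and $\mathfrak m=\mathfrak p+tA$. By Lemma 2.1, the prime $\mathfrak p_A$ becomes principal in $A_{\mathfrak m}$. For $\mathfrak p'\ne\mathfrak p$, the prime $\mathfrak p'_A$ becomes the unit ideal. Thus $\operatorname{Cl}(A_{\mathfrak m})$ is a quotient of $\operatorname{Cl}(A)/\operatorname{Cl}(R)$, and Theorem C applies to every $\mathfrak p$.

By hypothesis, there is a nonzero $h\in\operatorname{Frac}A$ such that
$$v_Q(h)=m\min\{v_Q(f),v_Q(g)\}$$
for every height-one prime $Q$ with $Q\cap R=0$. Multiplying by an element of $R$, we may assume $h\in A$.

Let $\pi$ be a prime element of $R_{\mathfrak p}[[t]]$ not associated to a uniformizer of $R_{\mathfrak p}$. Its contraction $Q$ to $A$ satisfies $Q\cap R=0$, and has height at most one by Theorem C(1). Hence the restriction of $v_\pi$ to $\operatorname{Frac}A$ is either trivial or a positive multiple of $v_Q$. In both cases,
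$$v_\pi(h)=m\min\{v_\pi(f),v_\pi(g)\}=v_\pi(d_{\mathfrak p}^m).$$
It follows that $d_{\mathfrak p}^m\in K^\times U_{\mathfrak p}h$ for all $\mathfrak p$. By (5), we can write $h/d_K^m=c\varepsilon$ with $c\in K^\times$ and $\varepsilon\in U_K$. Then $\varepsilon_{\mathfrak p}^m\in\varepsilon U_{\mathfrak p}$ for all $\mathfrak p$. ∎

### Removing a variable

For $n\ge2$ and $M\ge1$, consider the substitution
$$\sigma_M:T[[x_1,\dots,x_n]]\to T[[x_1,x_3,\dots,x_n]],\qquad x_2\mapsto x_1^M.$$
It induces a homomorphism $\sigma_M:\mathcal G_n\to\mathcal G_{n-1}$. Directly from the definition of the monomial order,
$$M>\alpha_1\ \text{ and }\ x^\gamma>x^\alpha\quad\Longrightarrow\quad\sigma_M(x^\gamma)>\sigma_M(x^\alpha). \tag{6}$$
In particular, if $f\ne0$ and $M$ is large, then $\sigma_Mf\ne0$ and $\operatorname{lc}(\sigma_Mf)=\operatorname{lc}(f)$.

**Lemma 4.3.** *Let $f,g\in R[[x_1,\dots,x_n]]$ be nonzero. Then $\sigma_M[f,g]=[\sigma_Mf,\sigma_Mg]$ for all large $M$.*

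*Proof.* Take $M$ large enough that the preceding remark applies to $f$ and $g$. For $T=K$ or $R_{\mathfrak p}$, write $f=d_Tf_T$ and $g=d_Tg_T$. Let $b_T$ be a gcd of $\sigma_Mf_T$ and $\sigma_Mg_T$ in $T[[x_1,x_3,\dots,x_n]]$. By flatness, all the $b_T$ are associates over $K$.

It suffices to show that, for large $M$, every $b_T$ is associated over $T$ to a power of $x_1$. The exponent $j$ is then independent of $T$, and $x_1^j\sigma_M(d_T)$ is a gcd of $\sigma_Mf$ and $\sigma_Mg$ over $T$. Applying $\sigma_M$ to (5) gives the result.

First fix $T$, and let $\pi$ be a prime factor of $b_T$. The prime ideal
$$\sigma_M^{-1}\big((\pi)\big)=(x_2-x_1^M,\pi)$$
has height at most two and contains the coprime elements $f_T,g_T$. It is therefore one of the finitely many minimal primes of $(f_T,g_T)$. A prime containing $x_2-x_1^M$ for two different values of $M$ contains a unit times a power of $x_1$, and hence contains $x_1$. Thus, for all large $M$, the only possible prime factor of $b_T$ is $x_1$.

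Take $M$ large enough for this to hold for $T=K$ and for the finitely many $T=R_{\mathfrak p}$ with $\operatorname{lc}(f)\in\mathfrak p$. For any other $\mathfrak p$, comparison with $b_K$ gives $b_{\mathfrak p}=x_1^jb'$, where $b'$ has coefficients in $R_{\mathfrak p}$ and $b'(0)\ne0$. Since $b'$ divides $\sigma_Mf$ over $R_{\mathfrak p}$, its constant term $b'(0)=\operatorname{lc}(b')$ divides the unit $\operatorname{lc}(f)$. Hence $b'$ is a unit. ∎

**Lemma 4.4.** *If $\theta\in\mathcal G_n$ satisfies $\sigma_M\theta=0$ for infinitely many $M$, then $\theta=0$.*

*Proof.* Represent $\theta$ by $(\theta_{\mathfrak p})$. We construct $\lambda=\sum\lambda_\alpha x^\alpha\in U_K$ such that every $\lambda\theta_{\mathfrak p}$ has coefficients in $R_{\mathfrak p}$. The construction is by recursion along the well-order of monomials, starting with $\lambda_0=1$. The coefficient of $x^\alpha$ in $\lambda\theta_{\mathfrak p}$ involves only those $\lambda_\gamma$ with $x^\gamma\le x^\alpha$, so later choices do not affect it.

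Suppose that the coefficients before $x^\alpha\neq1$ have been chosen, and let $\lambda'$ be the series they form. Then
$$\lambda'\theta_{\mathfrak p}=y_{\mathfrak p}+a_{\mathfrak p}x^\alpha+(\text{later terms}),$$
where $y_{\mathfrak p}\in U_{\mathfrak p}$ consists of the terms before $x^\alpha$, and $a_{\mathfrak p}\in K$. We need one element $\lambda_\alpha\in K$ with $\lambda_\alpha+a_{\mathfrak p}\in R_{\mathfrak p}$ for all $\mathfrak p$.

The family
$$z_{\mathfrak p}=\lambda'\theta_{\mathfrak p}/y_{\mathfrak p}=1+a_{\mathfrak p}x^\alpha+(\text{later terms})$$
also represents $\theta$. Choose $M>\alpha_1$ with $\sigma_M\theta=0$. By (6),
$$\sigma_Mz_{\mathfrak p}=1+a_{\mathfrak p}\,\sigma_M(x^\alpha)+(\text{later terms}).$$
There is a series $w$ over $K$, with constant term $1$, such that $w\,\sigma_Mz_{\mathfrak p}$ has coefficients in $R_{\mathfrak p}$ for all $\mathfrak p$. Let $\lambda_\alpha$ be the coefficient of $\sigma_M(x^\alpha)$ in $w$. The coefficient of the same monomial in $w\,\sigma_Mz_{\mathfrak p}$ is $\lambda_\alpha+a_{\mathfrak p}$. It lies in $R_{\mathfrak p}$, as required. ∎

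**Proposition 4.5.** *For all $n\ge1$ and all nonzero $f,g\in R[[x_1,\dots,x_n]]$, we have $m[f,g]=0$.*

*Proof.* The case $n=1$ is Lemma 4.2. For $n\ge2$, Lemma 4.3 and induction give
$$\sigma_M(m[f,g])=m[\sigma_Mf,\sigma_Mg]=0$$
for all large $M$. Apply Lemma 4.4. ∎

## 5. Polynomial variables and the main theorems

**Proposition 5.1.** *For all nonzero $f,g\in R[u][[t]]$, we have $m[f,g]=0$ in the group $\mathcal G$ attached to $B_T=T[u][[t]]$.*

*Proof.* Removing a common power of $t$ does not change $[f,g]$. By symmetry, we may therefore assume $f(u,0)\ne0$. Let $\Sigma\subseteq X$ be the finite set of primes containing the highest-degree coefficient of $f(u,0)$.

Call a series $\sum a_j(u)t^j$ *reduced* if $a_0$ is monic and $\deg a_j<\deg a_0$ for $j\ge1$. Two reduced series that are associates in $K[u][[t]]$ are equal. Indeed, their ratio lies in $U_K$. If it were $1+q(u)t^j+\cdots$ with $q\ne0$, their coefficients of $t^j$ would differ by $qa_0$, which is impossible by degrees.

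Let $T=K$, or $T=R_{\mathfrak p}$ with $\mathfrak p\notin\Sigma$. The highest-degree coefficient of $d_T(u,0)$ is then a unit of $T$, so we can make $d_T(u,0)$ monic. Multiplying successively by units $1-q_j(u)t^j$, with $q_j\in T[u]$ given by Euclidean division, we can make $d_T$ reduced. With these choices in (5), we have $\varepsilon_{\mathfrak p}=1$ for $\mathfrak p\notin\Sigma$. Put $\theta_{\mathfrak p}=\varepsilon_{\mathfrak p}^m$ for all $\mathfrak p\in X$.

For $T=K$ and every $T=R_{\mathfrak p}$, the completion map $T[u][[t]]\to T[[u,t]]$ is flat. Thus the $d_T$ remain gcds in $T[[u,t]]$. By Proposition 4.5, the family $(\theta_{\mathfrak p})$ has class zero in $\mathcal G_2$.

We now construct $\lambda=1+\sum_{j\ge1}\lambda_j(u)t^j$, with $\lambda_j\in K[u]$, such that $\lambda\theta_{\mathfrak p}\in R_{\mathfrak p}[u][[t]]$ for all $\mathfrak p$. Suppose that $\lambda'=1+\dots+\lambda_{j-1}t^{j-1}$ has been chosen so that
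$$\lambda'\theta_{\mathfrak p}\equiv y_{\mathfrak p}+a_{\mathfrak p}(u)t^j\pmod{t^{j+1}},$$
where $y_{\mathfrak p}\in1+tR_{\mathfrak p}[u,t]$ has $t$-degree less than $j$, and $a_{\mathfrak p}\in K[u]$. For $\mathfrak p\notin\Sigma$ we have $\theta_{\mathfrak p}=1$, and hence $a_{\mathfrak p}=0$. Thus the degrees of the $a_{\mathfrak p}$ have a common bound $d$.

The family $z_{\mathfrak p}=\lambda'\theta_{\mathfrak p}/y_{\mathfrak p}=1+a_{\mathfrak p}t^j+\cdots$ has class zero in $\mathcal G_2$. Choose $w=\sum w_i(u)t^i\in K[[u,t]]$, with constant term $1$, such that $wz_{\mathfrak p}\in R_{\mathfrak p}[[u,t]]$ for all $\mathfrak p$. Setting $t=0$ shows that $w_0\in R[[u]]^\times$. After dividing by $w_0$, we may assume $w_0=1$. Then
$$w_j+a_{\mathfrak p}\in R_{\mathfrak p}[[u]]\qquad\text{for all }\mathfrak p.$$
Let $\lambda_j$ be the sum of the terms of $w_j$ of degree at most $d$. Then $\lambda_j+a_{\mathfrak p}\in R_{\mathfrak p}[u]$ for all $\mathfrak p$, which completes the inductive step. ∎

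**Proof of Theorem B.** By Proposition 5.1 and Lemma 4.1, $m$ kills the cokernel of $\operatorname{Cl}(R)\to\operatorname{Cl}(R[u][[t]])$. This map factors through the isomorphism $\operatorname{Cl}(R)\cong\operatorname{Cl}(R[u])$. Hence $R[u]$ satisfies the hypothesis of the theorem with the same $m$. By induction, so does $R[u_1,\dots,u_r]$, whose class group is $\operatorname{Cl}(R)$. Now apply Proposition 4.5 and Lemma 4.1 with this ring in place of $R$. ∎

**Proof of Theorem A.** Let $\mathcal U$ be the class of rings $R$ for which $R[[t]]$ is a UFD. If $R\in\mathcal U$, then $R$ is a domain, and $R=R[[t]]\cap\operatorname{Frac}R$ is Krull. By Lemma 2.1, $\operatorname{Cl}(R)=0$. Thus every member of $\mathcal U$ is a UFD.

Theorem B with $m=1$ shows that the Krull domains $R[u][[t]]$ and $R[[x]][[t]]$ have trivial class group. Hence $R[u]$ and $R[[x]]$ belong to $\mathcal U$. The theorem follows by induction on the number of variables adjoined. ∎

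Finally, Theorem A combines with two known results to cover infinitely many variables. For a set $Y$, let $D[[Y]]$ denote the full power series ring, consisting of all formal $D$-linear combinations of monomials in $Y$.

**Corollary 5.2.** *If $R[[t]]$ is a UFD, then $R[U][[Y]]$ is a UFD for arbitrary sets of variables $U$ and $Y$.*

*Proof.* Jones and Paran [JP, Theorem C] prove the following. If $D$ is Krull and every finite subset of $D$ lies in a retract $D_0$ of $D$ with $D_0[[t]]$ a UFD, then $D[[t]]$ is a UFD. By Theorem A, this applies to the UFD $D=R[U]$ and its polynomial subrings in finitely many of the variables. A second application of Theorem A shows that $D[[x_1,\dots,x_n]]$ is a UFD for every $n$.

A *$\pi$-domain* is a domain in which every principal ideal is a product of prime ideals. Kang and Oh [KO] prove that $D[[Y]]$ is a $\pi$-domain whenever all the rings $D[[x_1,\dots,x_n]]$ are, and that $\operatorname{Pic}D[[Y]]\cong\operatorname{Pic}D$. Here $\operatorname{Pic}D=0$. The prime factors of a nonzero principal ideal of $D[[Y]]$ are invertible, hence principal. So $D[[Y]]$ is a UFD. ∎

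This extends the solution of Landweber's problem in [JP] to any number of power series variables. It also replaces regularity of $R$ by the necessary condition that $R[[t]]$ be a UFD.
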